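\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{The Kawamata-Viehweg Vanishing on Geometrically Ruled Surfaces
and Flag Bundles in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{prob}[prop]{Problem}
\newtheorem*{case}{Case}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{conv}{Convention and Notation}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
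\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ra}{\rightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Kawamata-Viehweg vanishing theorem holds on a projective
bundle $\PP(\EE)$ over a curve in positive characteristic if and only if the
Harder-Narasimhan factors of $\EE$ are strongly semistable, and we prove the
same criterion for all flag bundles over curves. In particular, every curve
of genus at least two, Tango or not, carries a geometrically ruled surface on
which the vanishing fails. This disproves two conjectures of Xie.
\end{abstract}

\section{Introduction}\label{S1}

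Since Raynaud \cite{ra} found surfaces in positive characteristic which
violate the Kodaira vanishing theorem, it has been a basic question to
decide on which varieties such a failure takes place. For smooth surfaces
the possibilities are limited: by the work of Tango and Mukai, the surface
is quasi-elliptic or of general type (see \cite{mu}). The minimal model
program, however, needs the Kawamata-Viehweg vanishing theorem for Kawamata
log terminal (KLT) pairs, and this can fail on much simpler varieties.

We say that \emph{the Kawamata-Viehweg vanishing holds on} a smooth projective
variety $X$ if $H^i(X,D)=0$ for all $i>0$ whenever $D$ is an integral divisor,
$B$ is an effective $\Q$-divisor, $(X,B)$ is KLT and $D-(K_X+B)$ is ample.

The Tango invariant $n(C)$ of a curve $C$ of genus $g$ is the maximum of
$\deg[(dh)/p]$ over the rational functions $h$ with $dh\neq 0$. It is at most
$(2g-2)/p$, and $C$ is a Tango curve when it is positive. Xie \cite{xie}
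constructed a counterexample to the Kawamata-Viehweg vanishing on a
geometrically ruled surface over each Tango curve. His main theorem
\cite[Theorem 1.1]{xie} is a partial converse: if the vanishing fails on a
geometrically ruled surface over $C$, then $C$ is a Tango curve or every
section is ample. He conjectured that $C$ must always be a Tango curve
\cite[Conjecture 4.9]{xie}. Later, Cascini and Tanaka \cite{ct} found
counterexamples on non-minimal rational surfaces. Sufficient conditions for
the vanishing on surfaces were given by Enokizono \cite{en} and by Ye and Zhu
\cite{yz}. To our knowledge, the case where every section is ample has
remained open.

Our main theorem is a necessary and sufficient condition, valid in every
dimension and every characteristic $p>0$. A \emph{flag variety} is a quotient
$Y=G/P$ of a connected reductive group by a smooth proper parabolic subgroup.
A \emph{flag bundle} is a projective morphism $f:X\ra C$ which is \'etale
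locally on $C$ a product with a flag variety. Projective bundles and
Grassmann bundles are examples.

\begin{thm}\label{main}
Let $f:X\ra C$ be a flag bundle over a smooth projective curve, and $M$ an
$f$-ample divisor on $X$. The following conditions are equivalent.

(i) The Kawamata-Viehweg vanishing holds on $X$.

(ii) The Harder-Narasimhan factors of $f_*\OO_X(M)$ are strongly semistable.

(iii) There is no KLT pair $(X,B)$ such that $-(K_{X/C}+B)$ is ample.

\noindent
Under these conditions, the vanishing also holds when $D-(K_X+B)$ is only
nef and big.
\end{thm}

For $X=\PP(\EE)$ we may take $f_*\OO_X(M)=\EE$. Condition (iii) says that
the single divisor $D=f^*K_C$, which already occurs among Xie's examples,
detects every failure. For surfaces we also settle the question for two
smaller classes of pairs.

\begin{thm}\label{surf}
Let $f:X=\PP(\EE)\ra C$ be a geometrically ruled surface with fibre $F$.

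(i) The Kawamata-Viehweg vanishing fails on $X$ if and only if $\EE$ is
semistable but not strongly semistable, if and only if $X$ contains an
irreducible curve $\Gamma$ with $\Gamma^2<0$ and $d=\Gamma.F>1$.

(ii) It fails for some strongly $F$-regular pair if and only if there is such
a curve and $\mult_x\Gamma<d$ for all $x\in\Gamma$.

(iii) It fails for some pair whose boundary has simple normal crossing
support if and only if there is such a curve and it is smooth.

\noindent
Surfaces as in (iii) exist over every curve of genus $g\geq 2$, while
surfaces as in (i) exist over no curve of genus $g\leq 1$.
\end{thm}

A curve with $2\leq g\leq (p+1)/2$ is not a Tango curve. Hence
\cite[Conjecture 4.9]{xie} is false for every $p\geq 3$. By a covering
construction, we also disprove \cite[Conjecture 4.10]{xie}, which concerns
the Kodaira vanishing, for every $p$ (see Corollary \ref{kod}).

The proof of Theorem \ref{main} compares slopes with log discrepancies.
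If (ii) holds, then the Harder-Narasimhan filtration defines a monomial
valuation, and the KLT condition at this one valuation gives the slope
inequality needed for the vanishing. A related comparison is used in
characteristic zero by Xu and Zhuang \cite{xz}. If (ii) fails, then a
filtration with strongly semistable factors appears only after a Frobenius
base change, and the canonical connection does not preserve it. This makes
log discrepancies on $X$ larger than those on the base change. We use
Frobenius splittings of the fibre to turn this gain into a KLT boundary $B$
with $-(K_{X/C}+B)$ ample. Note that by Ejiri \cite{ej}, such a pair cannot
have an $F$-pure geometric generic fibre, at least when its index is prime
to $p$.

In \S\ref{S2} we collect estimates for log discrepancies and facts on flag
varieties. In \S\ref{S3} we treat surfaces and prove Theorem \ref{surf}.
Theorem \ref{main} is proved in \S\ref{S4}.

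\begin{conv}
The ground field $k$ is algebraically closed of characteristic $p>0$, and $C$
is a smooth projective curve of genus $g$. We write $\Fr$ for the absolute
Frobenius map, $F$ for a fibre of the fibration under consideration, and
$\equiv$ for numerical equivalence. A bundle is strongly semistable if all its
pull-backs by $\Fr^j$, $j\geq 0$, are semistable. We denote by $C_n$ the smooth
projective curve with function field $K(C)^{1/p^n}$. For $f:X\ra C$ we put
$X_n=X\times_C C_n$, with projection $\pi:X_n\ra X$.

A divisorial valuation $u$ is a positive rational multiple of the order of
vanishing along a prime divisor on a normal birational model. Its centre is
regarded as a closed subvariety, and its log discrepancy $A_X(u)$ is
homogeneous in $u$. For smooth $X$, the pair $(X,B)$ is KLT if and only if
$u(B)<A_X(u)$ for all $u$. Restriction is a bijection between the divisorial
valuations of $K(X_n)$ and those of $K(X)$, and we denote corresponding
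valuations by the same letter. We put $u(0)=\infty$.
\end{conv}

\section{Preliminaries}\label{S2}

We begin with a form of the standard fact that $F$-pure pairs are log
canonical (cf.\ \cite{hw}).

\begin{lem}\label{fedder}
Let $x$ be a closed point of a smooth variety $X$, $q=p^e>1$, and
$h\in\OO_{X,x}\setminus\fm_x^{[q]}$. Then $u(h)\leq (q-1)A_X(u)$ for every
divisorial valuation $u$ whose centre contains $x$.
\end{lem}

\begin{proof}
Let $\omega$ generate $\omega_X$ at $x$, and let
$\Tr:\Fr^e_*\omega_X\ra\omega_X$ be the trace map. By assumption $h\omega$ is
part of a basis of the free module $\Fr^e_*\omega_{X,x}$. By duality,
$\Tr(h'h\omega)=\omega$ for some $h'\in\OO_{X,x}$. We may assume that $u$ is the
order along a prime divisor with local equation $z$. The trace preserves
regularity along this divisor, and $\Tr(z^{qj}\eta)=z^j\Tr(\eta)$. Hence
$u(\Tr\eta)+1\geq (u(\eta)+1)/q$ for every rational top form $\eta$. Taking
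$\eta=h'h\omega$, we get $qA_X(u)\geq u(h)+A_X(u)$.
\end{proof}

The next lemma is a version of the discrepancy formula for the quotient by a
vector field, which goes back to \cite{rs}; see \cite{po}, and \cite{hz} for
Frobenius base changes. We give a direct proof.

\begin{lem}\label{gain}
Let $f:X\ra C$ be a smooth projective morphism with connected fibres, and let
$n\geq 1$. Let $u$ be a divisorial valuation whose centre on $X_n$ contains a
closed point $x$, and let $s$ be a local parameter of $C_n$ at the image of $x$.
Let $\partial$ be the $K(X_{n-1})$-linear derivation of $K(X_n)$ with
$\partial s=1$. Then for every nonzero $y\in K(X_n)$,
\[ A_X(u)\geq A_{X_n}(u)+(p-1)\max\{0,\,u(y)-u(\partial y)\}. \]
\end{lem}

\begin{proof}
The case $n=1$ gives $A_X\geq A_{X_1}\geq\cdots\geq A_{X_{n-1}}$, so it suffices
to treat this case. Since $u(s)-u(\partial s)\geq 0$, it is also enough to prove
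the inequality for all $y$ with the maximum replaced by $u(y)-u(\partial y)$.

Put $t=s^p$, and choose local coordinates $t,x_1,\dots,x_m$ on $X$ at $\pi(x)$.
Then $s,x_1,\dots,x_m$ are local coordinates on $X_1$ at $x$. Let
$\OO\subset\OO'$ be the valuation rings of $u$ in $K(X)\subset K(X_1)$, with
residue fields $\kappa\subset\kappa'$. We choose $z\in\OO'$ and
$z_1,\dots,z_m\in\OO$ as follows.
\begin{itemize}
\item If the ramification index is $p$, then $\kappa=\kappa'$. Let $z$ be a
uniformizer of $\OO'$, and let $z_1,\dots,z_m$ lift a $p$-basis of $\kappa$.
\item Otherwise the ramification index is $1$, $[\kappa':\kappa]=p$ and
$\kappa'^{\,p}\subset\kappa$. Let $z_1$ be a uniformizer of $\OO$, let
$z_2,\dots,z_m$ lift a $p$-basis of $\kappa$ over $\kappa'^{\,p}$, and let $z$
lift an element of $\kappa'\setminus\kappa$.
\end{itemize}
In both cases the list $z,z_1,\dots,z_m$ consists of a uniformizer of $\OO'$ and
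lifts of a $p$-basis of $\kappa'$. So $dz,dz_1,\dots,dz_m$ is a basis of
$\Omega_{\OO'/k}$. Let $\partial_z$ be the first element of the dual basis. The
derivation $z\partial_z$ preserves $\OO'$ and its maximal ideal, hence
$u(z\partial_z y)\geq u(y)$. Since $\partial=(\partial z)\partial_z$, we obtain
\begin{equation}\label{e1}
u(z)-u(\partial z)\geq u(y)-u(\partial y).
\end{equation}

Write $z=\sum_{j<p}a_js^j$ with $a_j\in K(X)$. Then $z^p=\sum a_j^pt^j$, so
$d(z^p)=(\partial z)^p\,dt$ in $\Omega_{K(X)/k}$. Put
$J=\det(\partial z_i/\partial x_j)$ and $dx=dx_1\wedge\dots\wedge dx_m$. We have
\begin{align*}
dz\wedge dz_1\wedge\dots\wedge dz_m&=(\partial z)J\,ds\wedge dx
&&\text{on } X_1,\\
d(z^p)\wedge dz_1\wedge\dots\wedge dz_m&=(\partial z)^pJ\,dt\wedge dx
&&\text{on } X.
\end{align*}
The first line gives $A_{X_1}(u)=u(zz_1\cdots z_m)-u((\partial z)J)$. A wedge
product of logarithmic differentials has at most a simple pole along any prime
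divisor, so the second gives
$A_X(u)\geq u(z^pz_1\cdots z_m)-u((\partial z)^pJ)$. Subtract and apply
(\ref{e1}).
\end{proof}

The following lemma replaces the Bertini theorem. It does not use resolution
of singularities.

\begin{lem}\label{average}
Let $f:X\ra C$ be as in Lemma \ref{gain}, and $N$ a divisor on $X$. Let
$\VV\subset f_*\OO_X(N)$ be a nonzero subsheaf which has a filtration with
strongly semistable factors of slopes $\geq a$. Let $\fb\subset\OO_X$ be the
image of $f^*\VV\otimes\OO_X(-N)$.

(i) For every $\delta>0$ there is an effective $\Q$-divisor
$\Delta\equiv N-a'F$, where $|a'-a|<\delta$, such that
$u(\Delta)\leq u(\fb)+\delta A_X(u)$ for all divisorial valuations $u$.

(ii) If $\fb=\OO_X$ and $N$ is $f$-ample, then $N-cF$ is ample for every
rational $c<a$.
\end{lem}

\begin{proof}
Put $m_j=\lceil 2g-p^ja\rceil$. After twisting by $m_j$ times a point, all
Harder-Narasimhan slopes of $\Fr^{j*}\VV$ are at least $2g$, so the twisted
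bundle is globally generated. Its sections give a vector space
$\Lambda\subset H^0(X,p^jN+m_jF)$ with base ideal $\fb^{[p^j]}$. The number
$a'=-m_j/p^j$ tends to $a$ as $j$ grows. In the situation of (ii), it follows
that $N-aF$ is nef. Since $N+cF$ is ample for $c\gg 0$ and $F$ is nef, (ii)
follows by convexity.

For (i), fix $j$ with $|a'-a|<\delta$ and put $r=\dim\Lambda$. For $\nu\geq r$,
choose $\nu$ nonzero elements of $\Lambda$, any $r$ of which form a basis, and
let $D_1,\dots,D_\nu$ be their divisors. For each $u$, at most $r-1$ of them
satisfy $u(D_i)>p^ju(\fb)$. The multiplicities of all divisors of $\Lambda$ at
all points are less than some power $q>1$ of $p$, which is independent of $\nu$.
By Lemma \ref{fedder}, $u(D_i)\leq (q-1)A_X(u)$. Thus
$\Delta=(\nu p^j)^{-1}\sum D_i$ satisfies
\[ u(\Delta)\leq u(\fb)+\frac{(r-1)(q-1)}{\nu p^j}A_X(u), \]
and we take $\nu$ large.
\end{proof}

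Now let $Y$ be a flag variety of dimension $m$. Effective divisors on $Y$ are
nef by homogeneity, so big divisors are ample. Moreover $-K_Y$ is ample, and
ample divisors are very ample (see \cite{bk,ja}). By \cite{lrt}, $Y$ is globally
$F$-regular: for every nonzero section $w$ of a line bundle $\NN$, the map
$\OO_Y\ra\Fr^e_*\NN$, $1\mapsto w$, splits for some $e\geq 1$. In particular $Y$
is Frobenius split, and hence $H^i(Y,\omega_Y\otimes\LL)=0$ for $i>0$ and $\LL$
ample \cite[\S 1.2]{bk}.

For $q=p^e$, duality identifies $H^0(Y,\omega_Y^{1-q}\otimes\NN^{-1})$ with
$\Hom(\Fr^e_*\NN,\OO_Y)$. For $\phi\in H^0(Y,\omega_Y^{1-q})$, let
$\tr(\phi)\in k$ be the $q$-th power of the value at $1$ of the corresponding
homomorphism. Then $\tr$ is a $k$-linear form, invariant under automorphisms
of $Y$. By the local formula for the trace \cite[\S 1.3]{bk}, if
$x_1,\dots,x_m$ are local coordinates at any point and
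$\phi=h\,(dx_1\wedge\dots\wedge dx_m)^{1-q}$, then
\begin{equation}\label{e2}
\tr(\phi)=\text{the coefficient of $(x_1\cdots x_m)^{q-1}$ in the expansion
of $h$}.
\end{equation}

\begin{lem}\label{onto}
Let $\NN$ be a line bundle on $Y$. For all large $q=p^e$, the map
\[ H^0(Y,\omega_Y^{1-q}\otimes\NN^{-1})\ra H^0(Y,\NN)^\vee,\qquad
\tau\mapsto(w\mapsto\tr(\tau w)), \]
is surjective.
\end{lem}

\begin{proof}
The annihilator of the image is the subspace of those $w$ for which
$\OO_Y\ra\Fr^e_*\NN$, $1\mapsto w$, does not split. These subspaces decrease
with $e$ because $Y$ is Frobenius split. Their intersection is zero because $Y$
is globally $F$-regular. Hence they are zero for large $e$.
\end{proof}

\section{Counterexamples on geometrically ruled surfaces}\label{S3}

In this section $f:X=\PP(\EE)\ra C$ is a $\PP^1$-bundle. A negative curve means
an irreducible curve of negative self-intersection. As $\rho(X)=2$, there is
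at most one.

\begin{lem}\label{neg}
The surface $X$ has a negative curve $\Gamma$ if and only if $\EE$ is not
strongly semistable. In this case, let $n\geq 0$ be minimal such that the
pull-back of $\EE$ to $C_n$ is not semistable. Then $d=\Gamma.F=p^n$, and
$\pi^*\Gamma=dZ$ for a negative section $Z$ of $X_n\ra C_n$. Furthermore,
\begin{equation}\label{e3}
\Bigl(K_{X/C}+\frac1d\Gamma\Bigr).\Gamma=0,\qquad
2p_a(\Gamma)-2g=(d-1)\Bigl(2g-2+\frac{\Gamma^2}{d}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
A rank two bundle fails to be semistable exactly when its ruled surface has a
negative section. By a result of Schr\"oer, proved also in \cite[\S 4]{xie}, a
negative curve is purely inseparable over $C$. If its degree is $p^j$, then its
normalization is $C_j$, and its pull-back to $X_j$ is $p^j$ times a negative
section. Conversely, a negative section of $X_n$ maps onto a negative curve of
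degree at most $p^n$. This proves the assertions before (\ref{e3}).

The class $K_{X/C}+\frac2d\Gamma$ has degree zero on $F$, so it is a multiple of
$F$ and has square zero. Since $K_{X/C}^2=0$, this gives the first formula. The
second follows by adjunction.
\end{proof}

The coefficient $1/d$ of $\Gamma$ is the exact threshold for the vanishing.

\begin{thm}\label{threshold}
Let $\Gamma$ be a negative curve on $X$, and $d=\Gamma.F$.

(i) Let $B$ be an effective $\Q$-divisor in which $\Gamma$ has coefficient
$c\leq 1/d$, and $D$ an integral divisor such that $H=D-(K_X+B)$ is ample. Then
$H^i(X,D)=0$ for all $i>0$.

(ii) Assume $d>1$, and let $c>1/d$ be rational and sufficiently close to $1/d$.
Then $(X,c\Gamma)$ is KLT and $f^*K_C-(K_X+c\Gamma)$ is ample, but
$H^1(X,f^*K_C)\neq 0$.
\end{thm}

\begin{proof}
(i) Put $D'=D-f^*K_C=K_{X/C}+B+H$. By (\ref{e3}),
\[ D'.\Gamma\geq (c-1/d)\Gamma^2+H.\Gamma>0. \]
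Since $D'.F\geq -1$, we have $R^1f_*\OO_X(D)=0$. So $H^2(X,D)=0$, and $H^1(X,D)$
is dual to $\Hom(f_*\OO_X(D'),\OO_C)$. Filter the pull-back of $f_*\OO_X(D')$ to
$C_n$ by the order of vanishing along $Z$. The factors are the line bundles
$\OO_Z(\pi^*D'-jZ)$ with $0\leq j\leq D'.F$. They all have positive degree, so
$\Hom(f_*\OO_X(D'),\OO_C)=0$.

(ii) We have $H^1(X,f^*K_C)=H^1(C,K_C)=k$. The cone of curves of $X$ is spanned
by $F$ and $\Gamma$. On these curves $-(K_{X/C}+c\Gamma)$ has degrees $2-cd$ and
$(1/d-c)\Gamma^2$, so it is ample for $1/d<c<2/d$.

Cover $Z$ by finitely many charts in which it has an equation $y=x-a$, where
$x$ is an affine fibre coordinate on $X$ and $a$ is a regular function on an
open subset of $C_n$. We have $da\neq 0$, for otherwise $a\in K(C_{n-1})$ and
$Z$ would descend to a negative section of $X_{n-1}$. Let $r\geq 0$ bound the
orders of the zeros of these forms $da$.

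Let $u$ be a divisorial valuation whose centre contains a closed point of $Z$,
and take $s$ and $\partial$ at that point as in Lemma \ref{gain}. Then
$u(\partial y)\leq ru(s)$. Since $s,y$ are local coordinates,
$A_{X_n}(u)\geq u(s)+u(y)$. By Lemma \ref{gain},
\[ A_X(u)\geq u(s)+u(y)+\frac{u(y)-ru(s)}{r+1}\geq\frac{r+2}{r+1}\,u(y)
=\frac{r+2}{(r+1)d}\,u(\Gamma). \]
All other valuations have $u(\Gamma)=0$. So $(X,c\Gamma)$ is KLT for
$c<(r+2)/((r+1)d)$.
\end{proof}

The bundles in the next statement correspond to Mochizuki's dormant opers
\cite{mo}. We use their construction by Joshi and Pauly \cite{jp}.

\begin{prop}\label{exist}
If $g\geq 2$, then some $\PP^1$-bundle over $C$ contains a smooth negative curve
$\Gamma$ with $\Gamma.F=p$.
\end{prop}

\begin{proof}
Let $\varphi:C_1\ra C$ be the projection and $\LL$ a line bundle of degree $1-g$
on $C_1$. Then $\varphi_*\LL$ contains a subsheaf $\EE$ of rank two and degree
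zero. For $p=2$ we take $\varphi_*\LL$ itself, and for $p\geq 3$ this is proved
in \cite[\S 2.3]{jp} by means of Hirschowitz's bound. By adjunction, every line
subbundle $\NN\subset\EE$ satisfies $p\deg\NN\leq 1-g<0$, so $\EE$ is stable. The
nonzero map $\varphi^*\EE\ra\LL$ gives a quotient line bundle of degree at most
$1-g$, hence a section $Z$ of $X_1$ with $Z^2\leq 2-2g$. Thus $d=p$ and
$\Gamma^2/d=Z^2$. By (\ref{e3}), $p_a(\Gamma)\leq g$. The normalization of
$\Gamma$ has genus $g$, so $\Gamma$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
If $X$ has no negative curve, then every boundary is nef. So $D-K_X$ is ample,
and the vanishing follows from Tango's theorem that the Kodaira vanishing holds
on $X$ (see \cite[Lemma 4.2]{xie}). If $X$ has a negative section, then Theorem
\ref{threshold} (i) applies to every KLT pair. Together with Lemma \ref{neg} and
Theorem \ref{threshold} (ii), this proves (i).

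Assume $d>1$. By Theorem \ref{threshold}, the vanishing fails within either of
the classes of pairs in (ii) and (iii) if and only if $(X,c\Gamma)$ belongs to
that class for some $c>1/d$. This proves (iii).

Strong $F$-regularity is an open condition on $c$, so for (ii) we must decide
when $(X,\frac1d\Gamma)$ is strongly $F$-regular. Let $h$ be a local equation of
$\Gamma$. Since $d$ is a power of $p$, the test ideal of this pair is the
smallest ideal $I$ with $h\in I^{[d]}$ \cite[Lemma 2.1]{bms}. So the condition is
that $h\notin\fm^{[d]}$ at every closed point of $\Gamma$. In suitable
coordinates $t,x$ centred at such a point we have $h=(x-a)^d=x^d-\alpha(t)$.
Both $h\notin(t^d,x^d)$ and $\mult\Gamma<d$ mean that $\ord_t\alpha<d$. This
proves (ii).

The existence for $g\geq 2$ is Proposition \ref{exist}. Conversely, if $d>1$,
then $p_a(\Gamma)\geq g$ and (\ref{e3}) give $2g-2\geq-\Gamma^2/d>0$.
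\end{proof}

\begin{rem}\label{tango}
Let $X$ and $\Gamma$ be as in Proposition \ref{exist}.

(i) If $C$ is not a Tango curve, then all sections of $X$ are ample by
\cite[Theorem 1.1]{xie}, so the normalized twist of $\EE$ is ample. The problem
in \cite[\S 4]{xie}, which asks whether the vanishing holds for normalized ample
bundles, therefore has a negative answer.

(ii) The Tango condition governs a particular family of divisors on $X$. Let
$N$ be an ample divisor on $C$ and $D=K_X+\Gamma+f^*N$. Then $D-(K_X+c\Gamma)$
is ample for $c<1$ close to $1$. The restriction sequence for $\Gamma\cong C_1$
shows that $H^1(X,D)$ is dual to the kernel of the Frobenius pull-back
$H^1(C,-N)\ra H^1(C_1,-\varphi^*N)$. By \cite[Lemma 2.5]{xie}, this kernel is
nonzero for some ample $N$ exactly when $C$ is a Tango curve.
\end{rem}

According to \cite[Conjecture 4.10]{xie}, a smooth projective surface which
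violates the Kodaira vanishing should be fibred over a Tango curve of integral
type. For such a curve, the Tango invariant is a positive multiple of $2$ if
$p\geq 3$, and of $3$ if $p=2$.

\begin{cor}\label{kod}
For every curve $C$ of genus $g\geq 2$, there is a smooth projective surface $S$
over $C$ with $b_1(S)=2g$ on which the Kodaira vanishing fails. If $g=2$, then
$S$ has no dominant rational map to a Tango curve of integral type, and for
$p\geq 3$ it has none to any Tango curve.
\end{cor}

\begin{proof}
We apply Kawamata's covering trick to the pair $(X,\Gamma)$ of Proposition
\ref{exist}. Choose a prime $\ell\neq p$ and an integer $a$ with
$1/p<a/\ell<2/p$. Choose a divisor $N$ such that $\ell N-\Gamma$ is very ample,
and general members $\Theta_1,\Theta_2\in|\ell N-\Gamma|$. Let $h_i$ be a
rational function with divisor $\Gamma+\Theta_i-\ell N$. Let $\rho:S\ra X$ be the
normalization of $X$ in $K(X)(h_1^{1/\ell},h_2^{1/\ell})$, a Galois cover with
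group $(\Z/\ell)^2$. \'Etale locally, $\rho$ extracts the $\ell$-th roots of the
equations of those components of $\Gamma+\Theta_1+\Theta_2$ which pass through
the given point. Hence $S$ is smooth, and
$H=-\rho^*(K_{X/C}+\frac a\ell\Gamma)$ is an ample integral divisor. Since
$0<a/\ell<1$, the invariant summand of $\rho_*\OO_S(-H)$ is $\omega_{X/C}$. As
$H^1(X,\omega_{X/C})=k$, we get $H^1(S,-H)\neq 0$.

A nontrivial character of the Galois group is ramified along $\Theta_1$ or
$\Theta_2$, so the complement of its branch locus is affine. The corresponding
summand of $\rho_*\overline{\Q}_\ell$ is the extension by zero of a local system
on this complement. Its $H^1$ is zero by Artin's vanishing theorem and
Poincar\'e duality. Thus $b_1(S)=b_1(X)=2g$. If $g=2$, then every curve dominated
by $S$ has genus at most $2$, and so has Tango invariant at most $2/p$.
\end{proof}

\section{Proof of the main theorem}\label{S4}

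We prove Theorem \ref{main} in the following more precise form.

\begin{thm}\label{precise}
Let $f:X\ra C$ be a flag bundle and $M$ an $f$-ample divisor.

(a) Assume that the Harder-Narasimhan factors of $f_*\OO_X(M)$ are strongly
semistable. Let $(X,B)$ be KLT, and let $D$ be an integral divisor such that
$H=D-(K_X+B)$ is nef and big. Then $R^if_*\OO_X(D)=0$ for $i>0$, and all
Harder-Narasimhan slopes of $f_*\OO_X(D-f^*K_C)$ are positive.

(b) Otherwise, there is a KLT pair $(X,B)$ such that $-(K_{X/C}+B)$ is ample.
\end{thm}

This implies Theorem \ref{main}. Indeed, in case (a) we have
$H^i(X,D)=H^i(C,f_*\OO_X(D))$, and for $i=1$ this space is dual to
$\Hom(f_*\OO_X(D-f^*K_C),\OO_C)=0$. So (ii) implies (i), also for nef and big $H$.
Next, (i) implies (iii) because $H^1(X,f^*K_C)\supset H^1(C,K_C)\neq 0$. Finally,
(iii) implies (ii) by (b).

For a principal $G$-bundle $E$, we denote by $E(\,\cdot\,)$ the object associated
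to a $G$-variety, a $G$-module or a $G$-linearized line bundle. We first make a
reduction.

\begin{lem}\label{reduce}
In proving Theorem \ref{precise}, we may assume that $X=E(Y)$ and $Y=G/P$, where
$G$ is connected reductive with simply connected derived group, $P$ is a smooth
parabolic subgroup containing no simple factor of $G$, and $E$ is a principal
$G$-bundle on $C$.
\end{lem}

\begin{proof}
We may replace $C$ by a connected finite \'etale Galois cover. Indeed,
Harder-Narasimhan filtrations commute with such a base change, and strong
semistability is unaffected by it. KLT pairs pull back to KLT pairs, and the
conclusions of (a) descend. In (b), the average of the Galois conjugates of a
boundary has the same two properties, and it descends to $X$.

Since $-K_Y$ is ample, $\Aut(Y)_{\mathrm{red}}$ is a linear algebraic group, and
the transition functions of $f$ take values in it. After a cover as above, the
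structure group reduces to its identity component $G_0$. This group acts
faithfully and transitively with separable orbit maps, so the stabilizers are
smooth parabolic subgroups containing no nontrivial connected normal subgroup.
The radical of $G_0$ lies in every parabolic subgroup, so $G_0$ is semisimple.
Choose a central extension $G$ of $G_0$ by a torus such that the derived group
of $G$ is simply connected. The $G_0$-bundle lifts to $G$ because
$H^2(C,\mathbb G_m)=0$.
\end{proof}

We keep these assumptions. Every line bundle on $Y$ is then $G$-linearizable,
and every line bundle on $X$ has the form $E(\LL)\otimes f^*\NN$. Twisting by a
line bundle from $C$, we may assume that $\OO_X(M)=E(\MM)$ with $\MM$ ample. Then
$f_*\OO_X(M)=E(V)$, where $V=H^0(Y,\MM)$.

The bundle $E$ and its parabolic reductions are Zariski locally trivial, over
$C$ and over every $C_n$. Indeed, bundles under connected reductive groups on a
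curve are generically trivial by Steinberg's theorem \cite[8.6]{bs}. Applying
this to the Levi quotient, we see that each of these bundles reduces to a Borel
subgroup.

\begin{defn}\label{strong}
Let $Q\subset G$ be a smooth parabolic subgroup, possibly $G$ itself, with a Levi
subgroup $L$ containing a maximal torus $T$. The \emph{type} of a reduction $E_Q$
of a $G$-bundle is the rational cocharacter $\mu$ of the connected centre of $L$
such that $\langle\chi,\mu\rangle=\deg E_Q(\chi)$ for all characters $\chi$ of
$L$. The reduction is \emph{strong} if the induced $L$-bundle $E_L$ is strongly
semistable and $\langle\alpha,\mu\rangle>0$ for every root $\alpha$ of the
unipotent radical of $Q$.
\end{defn}

Langer \cite[Theorem 5.1]{la} proved that the pull-back of $E$ to some $C_n$ has
a strong reduction. We fix the following notation for the rest of the proof:
\vskip 2mm
{\it $n\geq 0$ is minimal with this property, and $E_Q$ is a strong reduction
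over $C_n$, of type $\mu$.}
\vskip 2mm
For a finite-dimensional $G$-module $W$, let $W_a$ be the sum of the
$T$-eigenspaces whose characters satisfy $\langle\chi,\mu\rangle=a$. We call $a$
the \emph{weight} of the vectors in $W_a$. The subspaces
$W_{\geq a}=\bigoplus_{a'\geq a}W_{a'}$ are $Q$-stable. By Ramanan and Ramanathan
\cite[Theorem 3.23]{rr}, a strongly semistable $L$-bundle and a representation
on which the connected centre acts by scalars give a strongly semistable vector
bundle. Decomposing $W_a$ under the connected centre of $L$, we see that
$E_L(W_a)$ is strongly semistable of slope $a$. Therefore:
\begin{itemize}
\item[($*$)] The subbundles $E_Q(W_{\geq a})$ form the Harder-Narasimhan
filtration of the pull-back of $E(W)$ to $C_n$. Its factors are strongly
semistable, and their slopes are the weights of $W$.
\end{itemize}

If $n\geq 1$, then the pull-back of $E(V)$ to $C_n$ carries the canonical
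connection $\nabla$, which kills the sections coming from $C_{n-1}$.

\begin{lem}\label{moves}
If $n\geq 1$, then some $E_Q(V_{\geq a})$ is not preserved by $\nabla$.
\end{lem}

\begin{proof}
Generic trivializations of $E$ over $C$ and of $E_Q$ over $C_n$ differ by an
element $\gamma\in G(K(C_n))$. The rational map $\gamma Q$ from $C_n$ to $G/Q$ has
nonzero differential. Otherwise it would factor through $C_{n-1}$, and $E_Q$
would descend to a strong reduction over $C_{n-1}$. Let $\partial$ be a nonzero
$k$-derivation of $K(C_n)$. It follows that
$\xi=\gamma^{-1}\partial\gamma\in\Lie(G)\otimes K(C_n)$ does not lie in
$\Lie(Q)\otimes K(C_n)$. So $\xi$ has a nonzero component in some root space
$\mathfrak g_\beta$ with $\langle\beta,\mu\rangle<0$.

We claim that $\mathfrak g_\beta$ acts nontrivially on $V$. If not, then the root
spaces of all Weyl conjugates of $\beta$ act trivially on $V$. They induce the
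zero vector field on $Y\subset\PP(V)$, so they lie in $\Lie(P)$, where we take
$P\supset T$. The Weyl orbit of $\beta$ is stable under $-1$, so it consists of
roots of the Levi subgroup of $P$. It also spans the same space as the
irreducible component of the root system containing $\beta$. Hence $P$ contains
a simple factor of $G$, a contradiction.

Choose a $T$-eigenvector $y\in V$, say of weight $a$, with
$\mathfrak g_\beta y\neq 0$. In the trivialization of $E_Q$ we have
$\nabla_\partial y=\xi y$. Distinct components of $\xi$ in the root space
decomposition send $y$ to distinct $T$-eigenspaces. So $\xi y$ has a nonzero
component of weight $a+\langle\beta,\mu\rangle<a$.
\end{proof}

If the Harder-Narasimhan factors of $E(V)$ are strongly semistable, then the
filtration ($*$) for $V$ is pulled back from $C$, and Lemma \ref{moves} forces
$n=0$. The converse holds by ($*$). So the two cases below are precisely parts
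(a) and (b) of Theorem \ref{precise}.

\begin{case}[A]
Assume $n=0$.
\end{case}

After conjugating $P$, we may assume that $P$ and $Q$ contain a common Borel
subgroup containing $T$. Let $o\in Y$ be the point fixed by $P$. The opposite big
cell is a $T$-stable open neighbourhood of $o$ isomorphic to $\mathbb A^m$. It
has coordinates $y_1,\dots,y_m$ centred at $o$, which are $T$-eigenfunctions
whose characters are the roots of the unipotent radical of $P$. These roots are
positive, so the weights $w_i$ of the $y_i$ are nonnegative rational numbers.

A generic trivialization of $E_Q$ gives $K(X)=K(C)(y_1,\dots,y_m)$. Let $v$ be the
monomial valuation which is trivial on $K(C)$ and has $v(y_i)=w_i$. Either $v$ is
trivial, or it is divisorial with $A_X(v)=\sum w_i$. For example, if
$X=\PP(\EE)$ and $\EE$ has slopes $\mu_1\geq\dots\geq\mu_{m+1}$, counted with
multiplicity, then $w_i=\mu_i-\mu_{m+1}$.

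For a divisor $N$ on $X$, write $\OO_X(N)=E(\LL)\otimes f^*\NN$. Let $l$ be the
weight of the fibre of $\LL$ at $o$, and put
\[ \lambda(N)=l+\deg\NN. \]
This is independent of the linearization, since
$\deg E(\chi)=\langle\chi,\mu\rangle$ for every character $\chi$ of $G$. The
function $\lambda$ extends linearly to $\Q$-divisors, and
\[ \lambda(F)=1,\qquad \lambda(K_{X/C})=\sum w_i. \]
We claim the following.
\begin{enumerate}
\item[(A1)] All Harder-Narasimhan slopes of $f_*\OO_X(N)$ are at least
$\lambda(N)$.
\item[(A2)] If $N$ is an effective $\Q$-divisor, then $v(N)\geq-\lambda(N)$.
\end{enumerate}

Put $W=H^0(Y,\LL)$. On the big cell, $\LL$ has a generator $e$, unique up to a
scalar, and hence an eigenvector of weight $l$. A nonzero vector of $W_a$
restricts to $he$, where $h$ is a weighted homogeneous polynomial of degree
$a-l$ in the $y_i$. In particular $a\geq l$, and (A1) follows from ($*$). For
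(A2), we may assume that $N$ is integral. It is defined by a map
$\NN^{-1}\ra E(W)$, which lands in $E_Q(W_{\geq-\deg\NN})$ by ($*$). So on the
generic fibre, the equation of $N$ involves only monomials of weighted degree at
least $-\deg\NN-l$. This proves (A2).

An ample $\Q$-divisor is $\Q$-linearly equivalent to an effective one whose
support does not contain the centre of $v$. By (A2), $\lambda$ is nonnegative on
ample divisors, and by a limit also on nef divisors.

Now let $B$, $D$ and $H$ be as in (a). If $v$ is divisorial, then (A2) and the KLT
condition give
\[ \lambda(D-f^*K_C)=\lambda(K_{X/C})+\lambda(B)+\lambda(H)\geq A_X(v)-v(B)>0. \]
If $v$ is trivial, then $\lambda(K_{X/C})=0$ and $\lambda$ is nonnegative on
effective divisors. For small rational $\varepsilon>0$ the divisor
$H-\varepsilon F$ is big, so $\lambda(H)\geq\varepsilon$. Thus again
$\lambda(D-f^*K_C)>0$. In both situations, (A1) gives the assertion on slopes.

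Finally, $D-K_X=B+H$ is big on a general fibre, hence ample on it. The
restrictions of a line bundle to the fibres all have the same class on $Y$, so
$D-K_X$ is ample on every fibre. The Kodaira vanishing on $Y$ gives
$R^if_*\OO_X(D)=0$ for $i>0$. This proves (a).

\begin{case}[B]
Assume $n\geq 1$.
\end{case}

We work on $X_n\ra C_n$. Here $F$ denotes a fibre of this morphism, and we write
$M$ for $\pi^*M$ and $K$ for $K_{X_n/C_n}=\pi^*K_{X/C}$.

\medskip
\emph{Step 1. Choice of sections.}
Fix $a$ as in Lemma \ref{moves}. Let $a_0$ be the least weight of $V$, and fix
$0\neq z\in V_{a_0}$. Put $W=H^0(Y,\MM^2)$. Cover $C_n$ by finitely many nonempty
open sets $U$ with trivializations of $E_Q$, and use these to identify $X_n|_U$
with $U\times Y$.

A subbundle which is preserved by $\nabla$ on a nonempty open set is preserved
everywhere. So for each $U$ there is a vector $y_U\in V_{\geq a}$ such that
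$\nabla y_U\in V\otimes\Omega^1(U)$ has a nonzero component of weight less than
$a$. Multiplication by $z$ is injective and shifts weights by $a_0$. Hence
$z\nabla y_U\in W\otimes\Omega^1(U)$ has a nonzero component of weight less than
$a+a_0$. Let $b$ be the largest weight of $W$ such that
\begin{equation}\label{e4}
b<a+a_0.
\end{equation}
For each $U$ there is then a linear form $\psi_U\in(W^\vee)_{\geq-b}$ with
\[ \theta_U:=\psi_U(z\nabla y_U)\neq 0\quad\text{in }\Omega^1(U). \]

Choose $q=p^e>1$ larger than the order of every zero of every $\theta_U$, and so
large that the map
\[ R:=H^0(Y,\omega_Y^{1-q}\otimes\MM^{-2})\ra W^\vee \]
of Lemma \ref{onto} is surjective. This map is $G$-equivariant, so $\psi_U$ lifts
to some $\tau_U\in R_{\geq-b}$. Thus
\begin{equation}\label{e5}
\tr(\tau_Uz\nabla y_U)=\theta_U.
\end{equation}

The bundles $E_Q(V_{\geq a})$ and $E_Q(R_{\geq-b})$ are nonzero subbundles of the
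direct images of $\OO_{X_n}(M)$ and $\OO_{X_n}(-(q-1)K-2M)$, respectively. Let
$\fb_1,\fb_2\subset\OO_{X_n}$ be their base ideals, as in Lemma \ref{average}.

\medskip
\emph{Step 2. Every divisorial valuation $u$ satisfies}
\begin{equation}\label{e6}
u(\fb_1)+u(\fb_2)\leq (q-1)A_X(u).
\end{equation}
Choose a closed point $x$ in the centre of $u$ on $X_n$, and an open set $U$
containing its image in $C_n$. Take $s$ and $\partial$ as in Lemma \ref{gain},
and local coordinates $x_1,\dots,x_m$ on the factor $Y$ of $U\times Y$ at $x$. We
evaluate $u$ on sections of line bundles by means of local generators at $x$.

By (\ref{e2}) and (\ref{e5}), the coefficient of $(x_1\cdots x_m)^{q-1}$ in the
local equation of $\tau_Uz\nabla_\partial y_U$ is $\theta_U/ds$. This is a power
series in $s$ of order less than $q$. So the local equation does not lie in
$\fm_x^{[q]}=(s^q,x_1^q,\dots,x_m^q)$. Since $u(z)\geq 0$, Lemma \ref{fedder}
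gives
\[ u(\tau_U)+u(\nabla_\partial y_U)\leq (q-1)A_{X_n}(u). \]
With respect to a local generator of $\OO_{X_n}(M)$ pulled back from $X$, the
operator $\nabla_\partial$ acts on local equations as the derivation $\partial$.
Therefore Lemma \ref{gain} yields
\[ u(\tau_U)+u(y_U)\leq (q-1)A_{X_n}(u)+u(y_U)-u(\nabla_\partial y_U)
\leq (q-1)A_X(u). \]
The local equations of $y_U$ and $\tau_U$ belong to $\fb_1$ and $\fb_2$,
respectively, so (\ref{e6}) follows.

\medskip
\emph{Step 3. Construction of the boundary.}
Let $\delta>0$ be rational. By ($*$) and Lemma \ref{average} (i), there are
effective $\Q$-divisors
\[ \Delta_1\equiv M-a'F,\qquad \Delta_2\equiv-(q-1)K-2M+b'F \]
on $X_n$, with $|a'-a|<\delta$ and $|b'-b|<\delta$, such that
$u(\Delta_i)\leq u(\fb_i)+\delta A_{X_n}(u)$ for all $u$. Since $\pi$ is finite
and purely inseparable, there is an effective $\Q$-divisor $B$ on $X$ with
\[ \pi^*B=\frac{\Delta_1+\Delta_2}{q-1+3\delta}. \]
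By (\ref{e6}) and the inequality $A_{X_n}\leq A_X$, we have
\[ u(B)\leq\frac{q-1+2\delta}{q-1+3\delta}\,A_X(u)<A_X(u) \]
for all $u$. So $(X,B)$ is KLT.

The numbers $a$, $b$ and $q$ do not depend on $\delta$. As $\delta$ tends to $0$,
the numerical class of $-\pi^*(K_{X/C}+B)$ tends to
\[ \frac{1}{q-1}\bigl(M-(b-a)F\bigr). \]
By (\ref{e4}) we have $b-a<a_0$. So this class is ample by Lemma \ref{average}
(ii), applied to the whole bundle $E_Q(V)$. Ampleness is an open condition and
descends along finite surjective morphisms. Hence $-(K_{X/C}+B)$ is ample for
small $\delta$. This proves (b), and completes the proofs of Theorems
\ref{precise} and \ref{main}.\qed

\begin{cor}\label{genus}
(i) If $g\leq 1$, then the Kawamata-Viehweg vanishing holds on every flag bundle
over $C$.

(ii) If $g\geq 2$, then for every $r\geq 2$ it fails on some $\PP^{r-1}$-bundle
over $C$.
\end{cor}

\begin{proof}
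For $g\leq 1$, semistable vector bundles are strongly semistable (see
\cite[Theorem 1.3]{la}). For $g\geq 2$, take $\EE$ as in the proof of Proposition
\ref{exist}. Then $\EE\oplus\OO_C^{\oplus(r-2)}$ is semistable but not strongly
semistable. Now apply Theorem \ref{main}.
\end{proof}

The boundary constructed in Case (B) is only shown to be KLT. Parts (ii) and
(iii) of Theorem \ref{surf} suggest the following question, which we leave open
for $\dim X\geq 3$.

\begin{prob}
On which flag bundles over curves does the Kawamata-Viehweg vanishing fail for a
strongly $F$-regular pair, or for a pair with simple normal crossing boundary?
\end{prob}

\end{document}
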